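# A short proof of the Case–Lin–Yuan theorem on conformally variational invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case, Lin and Yuan proved that every conformally variational invariant of weight $-2k$ is recovered by a formally self-adjoint, conformally covariant polydifferential operator with at most $2k-1$ arguments. We give a short direct proof that treats the critical and noncritical dimensions together. In a suitable coordinate on the conformal class, the gradient of the conformal primitive is a polynomial of degree at most $2k-1$. The operator is its coefficient of degree $2k-1$.

## 1. Introduction

### The theorem

We use the definitions of [CLY]. Fix an integer $k\ge1$. All manifolds have dimension $n\ge 2k$.

A *natural $\ell$-differential operator* $D^g(u_1,\dots,u_\ell)$ is a linear combination, with coefficients depending only on $n$, of complete contractions of tensors
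$$\nabla^{i_1}u_1\otimes\dots\otimes\nabla^{i_\ell}u_\ell\otimes\nabla^{j_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{j_q}\mathrm{Rm}.$$
For $\ell=0$ this is a natural scalar invariant.

A *conformally variational invariant* (CVI) of weight $-2k$ is a natural scalar invariant $L$ such that $L^{\lambda^2g}=\lambda^{-2k}L^g$ for constants $\lambda>0$, and such that each conformal class carries a functional $\mathcal S$ with
$$\frac{d}{dt}\Big|_{t=0}\mathcal S(e^{2t\phi}g)=\int_M\phi\,L^g\,dV_g \tag{1}$$
for all $g$ in the class and all $\phi\in C_c^\infty(M)$. In [CLY], $\mathcal S$ is also required to be diffeomorphism invariant; we do not need this.

A natural $\ell$-differential operator $D$ is *associated to $L$* if it has the following three properties in every dimension $n\ge2k$.

**(i) Conformal covariance.** There are constants $\alpha,\beta$ such that, for all $\phi\in C^\infty(M)$,
$$D^{e^{2\phi}g}(u_1,\dots,u_\ell)=e^{-\beta\phi}D^g(e^{\alpha\phi}u_1,\dots,e^{\alpha\phi}u_\ell).$$

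**(ii) Formal self-adjointness.** The integral $\int_M u_0\,D^g(u_1,\dots,u_\ell)\,dV_g$ is symmetric in $u_0,\dots,u_\ell$ whenever $u_0\cdots u_\ell$ has compact support.

**(iii) Recovery of $L$.**
$$D^g(1,\dots,1)=\Big(\frac{n-2k}{\ell+1}\Big)^{\ell}L^g\qquad\text{if } n>2k,$$
$$D^g(\phi,\dots,\phi)=\frac1{\ell!}\frac{\partial^\ell}{\partial t^\ell}\Big|_{t=0}e^{nt\phi}L^{e^{2t\phi}g}\qquad\text{if } n=2k.$$

**Theorem** (Case–Lin–Yuan [CLY, Theorem 1.6]). *Let $L$ be a CVI of weight $-2k$. There is an integer $1\le j\le 2k$ such that some $(j-1)$-differential operator is associated to $L$, and no $\ell$-differential operator with $\ell<j-1$ is associated to $L$.*

The integer $j$ is called the *rank* of $L$.

### Previous work

Case and Wang [CW] constructed such an operator for the $\sigma_k$-curvature, in the cases where it is variational, by polarizing its transformation law under $g\mapsto u^{4k/(n-2k)}g$.

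The general proof in [CLY] defines operators $L^r_\ell$ by iterated weighted conformal linearization. It then has four parts:

- an induction proving that these operators are symmetric and formally self-adjoint (Proposition 4.3);
- a structure lemma for self-adjoint operators that annihilate constants, which makes the recursion terminate (Lemmas 3.6, 4.2 and 4.6);
- a passage from infinitesimal to finite conformal covariance (Lemma 3.9);
- separate arguments for $n>2k$ and $n=2k$ (Propositions 4.4 and 4.5).

The most recent account I know is Case's 2026 survey [C, Theorem 1.1]. It sketches the same argument for $n\neq 2k$, quoting the induction and the structure lemma, and adds that the operator is unique. I know of no other proof.

### What is new

The new contribution is the proof in Section 2. It replaces the recursion by a single explicit nonlinear operator $F_g$ and needs none of the four parts above.

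- Self-adjointness is the symmetry of mixed partial derivatives.
- The bound $2k$ reduces to the vanishing of one constant.
- Covariance holds because translating a polynomial does not change its top-degree part.

Apart from calculus, the proof uses only the classical conformal change formulas for the connection and the curvature. It also gives a closed formula, (5), for an associated operator.

Section 3 is not needed for the theorem. It derives the description of the rank in [CLY] and the uniqueness statement in [C] from the same formulas. It also records that the proof covers odd invariants, as [CLY] expected.

Several ingredients are borrowed. For $n>2k$, our $w$ below is the variable of [CW]. Writing $w=1+av$ is the Box–Cox substitution familiar from statistics. It plays the role of Branson's continuation in the dimension [B], though no limit is taken. Step 2 is the higher-order form of the Helmholtz condition, used in this setting by Branson and Gover [BG]. The idea of testing self-adjointness against a constant in Step 3 also underlies [CLY, Lemma 3.6].

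## 2. Proof of the theorem

It suffices to construct an associated $(2k-1)$-differential operator. We can then take $j$ to be the least positive integer for which an associated $(j-1)$-differential operator exists.

Put $r=2k$ and $a=(n-2k)/r$. We keep the letter $r$ because Section 3 allows other values. For a function $v$ with $w:=1+av>0$, set
$$\Upsilon=\Upsilon(v)=\begin{cases}a^{-1}\log(1+av),&a\ne0,\\ v,&a=0,\end{cases}\qquad g_v=e^{2\Upsilon}g .$$
In both cases $e^{a\Upsilon}=w$ and $\Upsilon'(v)=w^{-1}$. Define
$$F_g(v)=e^{(n-a)\Upsilon}L^{g_v},\qquad\text{that is,}\qquad F_g(v)\,dV_g=w^{-1}L^{g_v}\,dV_{g_v}. \tag{2}$$

### Step 1. Counting derivatives

Count $\mathrm{Rm}$ as two derivatives. By homogeneity, $L$ is a combination of contractions with exactly $2k$ derivatives.

Under $g\mapsto e^{2\Upsilon}g$, the connection changes by a term linear in $\nabla\Upsilon$. The $(1,3)$ curvature tensor changes by terms linear in $\nabla^2\Upsilon$ and $\nabla\Upsilon\otimes\nabla\Upsilon$. The metric factors that complete each contraction contribute $e^{-2k\Upsilon}$. Hence $e^{2k\Upsilon}L^{g_v}$ is a universal combination of complete contractions of the tensors $\nabla^i\mathrm{Rm}$ $(i\ge0)$ and $\nabla^i\Upsilon$ $(i\ge1)$, with $2k$ derivatives in each term. Since
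$$\nabla\Upsilon=\frac{\nabla v}{w},\qquad \nabla\Big(\frac{\nabla^iv}{w}\Big)=\frac{\nabla^{i+1}v}{w}-a\,\frac{\nabla v}{w}\otimes\frac{\nabla^iv}{w},$$
the same is true with $w^{-1}\nabla^iv$ in place of $\nabla^i\Upsilon$.

Group the terms by the number $m$ of these factors, and use $e^{(n-2k-a)\Upsilon}=w^{r-1}$. This gives
$$F_g(v)=\sum_{m=0}^{2k}(1+av)^{r-1-m}A_m(v). \tag{3}$$
Here $A_m(v)$ is a universal combination of contractions with $2k$ derivatives and exactly $m$ factors $\nabla^iv$, all with $i\ge1$.

Setting $v=0$ shows that $A_0=L^g$. When $m=2k$, every factor must be $\nabla v$, and no derivatives are left for curvature. Thus
$$A_{2k}(v)=c\,|\nabla v|^{2k}$$
for a constant $c$ that is the same on all Riemannian $n$-manifolds.

### Step 2. The Taylor coefficients of $F_g$ are formally self-adjoint

Define, pointwise on $M$,
$$T^g_\ell(u_1,\dots,u_\ell)=\frac1{\ell!}\,\partial_{t_1}\cdots\partial_{t_\ell}\Big|_{t=0}F_g(t_1u_1+\dots+t_\ell u_\ell).$$
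By (3), $T_\ell$ is a natural $\ell$-differential operator. It is symmetric, and $T^g_\ell(v,\dots,v)$ is the coefficient of $t^\ell$ in $F_g(tv)$.

By (1), (2) and $\Upsilon'=w^{-1}$, the operator $F_g$ is the gradient of $v\mapsto\mathcal S(g_v)$:
$$\frac d{dt}\Big|_{t=0}\mathcal S(g_{v+tu})=\int_M u\,w^{-1}L^{g_v}\,dV_{g_v}=\int_M u\,F_g(v)\,dV_g . \tag{4}$$
Therefore, for $u_0,\dots,u_\ell\in C_c^\infty(M)$,
$$\ell!\int_Mu_0\,T^g_\ell(u_1,\dots,u_\ell)\,dV_g=\partial_{t_0}\cdots\partial_{t_\ell}\Big|_{t=0}\mathcal S(g_{t_0u_0+\dots+t_\ell u_\ell}).$$
The right side is symmetric in $u_0,\dots,u_\ell$, so every $T_\ell$ satisfies (ii). The routine points about differentiability and supports are checked at the end of this section.

### Step 3. $F_g$ is a polynomial of degree at most $2k-1$

Because $r=2k$, each term of (3) with $m<2k$ is a polynomial of degree at most $2k-1$ in $v$ and its derivatives. Hence $T_{2k}(v,\dots,v)=c|\nabla v|^{2k}$. This expression is unchanged when a constant is added to $v$, so $T_{2k}(1,v,\dots,v)=0$.

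Take a nonconstant $v$ on a flat $n$-torus. By Step 2,
$$c\int|\nabla v|^{2k}=\int 1\cdot T_{2k}(v,\dots,v)=\int v\,T_{2k}(1,v,\dots,v)=0 .$$
So $c=0$, and the term $m=2k$ of (3) vanishes on every $n$-manifold.

### Step 4. The top coefficient is associated to $L$

Let $D=T_{r-1}$. It is natural and satisfies (ii) by Step 2. By (3), it is the polarization of
$$D^g(v,\dots,v)=\sum_{m=0}^{r-1}(av)^{r-1-m}A_m(v). \tag{5}$$
Since $A_m(1)=0$ for $m\geq1$, we get $D^g(1,\dots,1)=a^{r-1}L^g$. This is (iii) for $n>2k$. For $n=2k$ we have $F_g(t\phi)=e^{nt\phi}L^{e^{2t\phi}g}$, so (iii) is the definition of $T_{r-1}$.

To prove (i), let $\hat g=e^{2\phi}g$. Then $\hat g=g_z$, where $z=(e^{a\phi}-1)/a$, or $z=\phi$ if $a=0$. We have
$$\Upsilon(z+e^{a\phi}v)=\phi+\Upsilon(v).$$
This is clear if $a=0$, and otherwise follows from $1+a(z+e^{a\phi}v)=e^{a\phi}(1+av)$. So (2) gives
$$F_{\hat g}(v)=e^{-(n-a)\phi}\,F_g(z+e^{a\phi}v). \tag{6}$$
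By Step 3, both sides are polynomials of degree at most $r-1$ in $v$ and its derivatives. Comparing the parts of degree $r-1$ gives
$$D^{\hat g}(v,\dots,v)=e^{-(n-a)\phi}\,D^g(e^{a\phi}v,\dots,e^{a\phi}v).$$
Polarizing gives (i) with $(\alpha,\beta)=(a,n-a)$. $\qquad\blacksquare$

### The routine points in Step 2

*Differentiability.* No regularity of $\mathcal S$ beyond (1) is needed. Integrating (1) along a segment gives, for any metric $h$ in the conformal class and any $\phi\in C_c^\infty(M)$,
$$\mathcal S(e^{2\phi}h)-\mathcal S(h)=\int_0^1\!\!\int_M\phi\,L^{e^{2s\phi}h}\,dV_{e^{2s\phi}h}\,ds .$$
To obtain (4), take $h=g_v$ and $\phi=\Upsilon(v+tu)-\Upsilon(v)$, divide by $t$, and let $t\to0$. Taking $h=g$ and $\phi=\Upsilon(\sum t_iu_i)$ shows that $\mathcal S(g_{\sum t_iu_i})$ is smooth near $t=0$.

*Supports.* Suppose only that $K=\operatorname{supp}(u_0\cdots u_\ell)$ is compact. At each point outside $K$, some $u_i$ vanishes to infinite order, because a product of nonzero Taylor series is nonzero. So the integrands in (ii) vanish outside $K$. Multiplying every $u_i$ by a compactly supported cutoff equal to $1$ near $K$ therefore changes none of the integrals.

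## 3. Complements

### The rank, and uniqueness

Now let $r\ge1$ be any integer. Put $a=(n-2k)/r$ and define $F_g$, $A_m$ and $T_\ell$ as before, with $A_m=0$ for $m>2k$. These objects depend on $r$. Steps 1 and 2 and the identities (5) and (6) remain valid, since they did not use $r=2k$. The coefficient of degree $r$ in (3) is
$$T_r(v,\dots,v)=A_r(v).$$

Take $\phi=tu$ in (6) and replace $v$ by $e^{-atu}v$. This gives
$$e^{(n-a)tu}F_{e^{2tu}g}(e^{-atu}v)=F_g(z_t+v),\qquad z_t=tu+O(t^2).$$
Differentiating $\ell$ times in $v$ and once in $t$, we obtain
$$\frac{\partial}{\partial t}\Big|_{t=0}e^{(n-a)tu}\,T_\ell^{e^{2tu}g}(e^{-atu}u_1,\dots,e^{-atu}u_\ell)=(\ell+1)\,T^g_{\ell+1}(u,u_1,\dots,u_\ell). \tag{7}$$
Thus the operators $\ell!\,T_\ell$ satisfy the recursion that defines $L^r_\ell$ in [CLY, (4.1)], starting from $T_0=L$. In other words, $F_g$ is the generating function of the operators $L^r_\ell$.

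**Proposition.** *Fix $n\geq 2k$ and $r\ge1$. On $n$-manifolds, an $(r-1)$-differential operator satisfying (i)–(iii) exists if and only if $A_r\equiv0$, equivalently $T_r\equiv0$. If $L\not\equiv0$, the only possible such operator is $T_{r-1}$.*

*Proof.* Suppose $T_r\equiv0$. Differentiating (6) $r$ times at $v=0$ shows that the $r$-th derivative of $F_g$ vanishes at every $z$ in the convex set $\{1+az>0\}$. So $F_g$ equals its Taylor polynomial of degree $r-1$, and Step 4 applies.

Conversely, let $D$ satisfy (i)–(iii). We may assume $L\not\equiv0$, since otherwise $T_r\equiv0$. If $n=2k$, then (iii) and symmetry give $D=T_{r-1}$.

We claim that (i) holds with $(\alpha,\beta)=(a,n-a)$ in any dimension. This is trivial if $D\equiv0$. Otherwise, taking $\phi$ constant in (i) and using (iii) gives $\beta-(r-1)\alpha=2k$. There are two cases.

- If $\alpha+\beta=n$, these two equations give the claim.
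- If $\alpha+\beta\ne n$, compare (ii) for $g$ and for $e^{2\phi}g$. This shows that $D$ commutes in each argument with multiplication by the arbitrary positive function $e^{(n-\alpha-\beta)\phi}$. Hence $D(u_1,\dots,u_{r-1})=u_1\cdots u_{r-1}D(1,\dots,1)$. For such an operator, (i) depends only on $\beta-(r-1)\alpha$, and the claim again follows.

If $n>2k$, the claim and (iii) give
$$a^{r-1}F_g(v)=e^{(n-a)\Upsilon}D^{g_v}(1,\dots,1)=D^g(1+av,\dots,1+av),$$
so $D=T_{r-1}$ in this case too. Finally, the claim and (7) with $\ell=r-1$ give $T_r\equiv0$. $\qquad\blacksquare$

The rank is therefore the least $r$ for which $L^r_r=r!\,T_r$ vanishes in all dimensions $n\ge2k$, and the operator of that rank is given by (5). This recovers [CLY, Theorem 4.8] and the uniqueness statement of [C, Theorem 1.1] in these dimensions.

### Odd invariants

On oriented manifolds of dimension $n\ge2$, allow the contractions defining $L$ and $D$ to contain one factor of the volume form. Let $L$ have weight $-p$ with $p\ge1$, and replace $2k$ by $p$ throughout.

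A complete contraction of the volume form with copies of $\nabla v$ is zero. Hence $A_p(v)=c|\nabla v|^p$ if $p$ is even, and $A_p=0$ if $p$ is odd. The rest of Section 2 is unchanged. So the theorem also holds for these invariants, with $j\le p$, as anticipated in a footnote to the introduction of [CLY].

### Two examples

Let $P$ be the Schouten tensor of $g$. The Schouten tensor of $g_v$ is
$$P-w^{-1}\nabla^2v+w^{-2}B,\qquad B=(1+a)\,dv\otimes dv-\tfrac12|\nabla v|^2g .$$

For $L=J=\operatorname{tr}P$, we find $A_1=-\Delta v$ and $A_2=\big(a-\frac{n-2}2\big)|\nabla v|^2$. The latter vanishes for $r=2$, and (5) gives the conformal Laplacian $-\Delta v+\frac{n-2}2Jv$.

For $L=\sigma_2(P)$, we find
$$A_4=\sigma_2(B)=\frac{n-1}8\,(n-4-4a)\,|\nabla v|^4 .$$
This vanishes for $r=4$, as Step 3 predicts.

## References

[B] T. P. Branson, *Sharp inequalities, the functional determinant, and the complementary series*, Trans. Amer. Math. Soc. **347** (1995), 3671–3742.

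[BG] T. P. Branson and A. R. Gover, *Variational status of a class of fully nonlinear curvature prescription problems*, Calc. Var. Partial Differential Equations **32** (2008), 253–262.

[C] J. S. Case, *Yamabe problems for formally self-adjoint, conformally covariant, polydifferential operators*, arXiv:2603.14340 (2026).

[CLY] J. S. Case, Y.-J. Lin and W. Yuan, *Some constructions of formally self-adjoint conformally covariant polydifferential operators*, Adv. Math. **401** (2022), 108312; arXiv:2002.05874.

[CW] J. S. Case and Y. Wang, *Boundary operators associated to the $\sigma_k$-curvature*, Adv. Math. **337** (2018), 83–106; arXiv:1707.04377.
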